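\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{Shadows and cliques: optimal stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\def\qed{\hfill $\Box$}

\begin{document}
\maketitle

\begin{abstract}
Keevash proved that an $r$-graph with $\binom{x}{r}$ edges and at least
$(1-\delta)\binom{x}{r+1}$ copies of $K^r_{r+1}$ is nearly complete when
$\delta$ is small in terms of $r$. We obtain the optimal form of this
stability theorem. For all $r$, $x$ and $\delta<1$, some set of
$\lceil x\rceil$ vertices contains a proportion at least $(1-\delta)^{Cr}$
of the edges, where $C$ is an absolute constant. Moreover, the proportion
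left outside is at most $\frac{r(r-1)}{r+1}\delta+C(r\delta)^{3/2}$, and for
every $r\ge2$ both the coefficient of $\delta$ and the exponent $3/2$ are
best possible. The main step is an inverse theorem for shadows, with
polynomial bounds that do not depend on the uniformity.
\end{abstract}

\section{Introduction}

Among all $k$-graphs of a given size, the smallest possible
shadow\footnote{We identify a $k$-graph $F$ with its set of edges. The shadow
$\partial F$ is the family of $(k-1)$-sets that lie in an edge. By
$K^r_t(G)$ we mean the number of $t$-sets all of whose $r$-subsets belong
to $G$.} is determined by the theorem of Kruskal \cite{Kr} and Katona
\cite{Kat}. We will be concerned with the following version, whose two
statements are equivalent.

\begin{theo} \label{lov} {\bf (Lov\'asz \cite{Lo})}
If $H$ is a $j$-graph with $\binom{z}{j}$ edges, where $z\ge j\ge1$ and $z$ is
real, then $|\partial H|\ge\binom{z}{j-1}$ and
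$K^j_{j+1}(H)\le\binom{z}{j+1}$.
\end{theo}

In answer to a question of Mubayi, Keevash \cite{Ke} showed that these bounds
are stable. Let $G$ be an $r$-graph with $\binom{x}{r}$ edges and
$K^r_{r+1}(G)>(1-\delta)\binom{x}{r+1}$. His theorem assumes that
$x\ge(1+\gamma)(r+1)$ and $\delta<(\gamma/6r)^2$ for some $0<\gamma<1/2$. It
gives a set of $\lceil x\rceil$ vertices that contains all but a proportion
$10r(\gamma^{-1}+1)\delta^{1/2}$ of the edges.

A linear bound was later obtained by Keevash and Long \cite{KL} for families
that are very close to extremal. They showed that if $|F|=\binom{x}{k}$ and
$|\partial F|\le(1+\delta)\binom{x}{k-1}$ with $\delta<10^{-9}/x$, then $F$
differs from the complete $k$-graph on some set $S$ in at most
$10^9\delta x\binom{|S|-1}{k-1}$ edges. Here the distance is less than the
degree of one vertex; for exact results on this scale see also Frankl and
Kupavskii \cite{FK}. In another direction, O'Donnell and Wimmer \cite{OW}
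proved that a dense family with a small shadow correlates with a single
coordinate.

Our first theorem places no restriction on the parameters. It also gives
structure when the number of cliques is far from the maximum.

\begin{theo} \label{main}
There is an absolute constant $C$ with the following property. Suppose
$r\ge1$, $x\ge r+1$, $0\le\delta<1$ and $G$ is an $r$-graph with
$\binom{x}{r}$ edges and $K^r_{r+1}(G)\ge(1-\delta)\binom{x}{r+1}$. Put
$y=x-\delta(x-r)$ and $R=\binom{x}{r}/\binom{y}{r}$. Then some set of
$\lceil x\rceil$ vertices contains at least
$$R^{-C}|G|\ \ge\ (1-\delta)^{Cr}|G|\ \ge\ (1-Cr\delta)|G|$$
edges of $G$.
\end{theo}

The bound $R^{-C}$ is optimal apart from the value of $C$, as is shown by
disjoint unions of cliques for any $r\ge2$ and any integers $y>r$ and
$R\ge2$. When $r\delta$ is small we can also find the best constant.

\begin{theo} \label{sharp}
Under the hypotheses of Theorem \ref{main}, some set of $\lceil x\rceil$
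vertices contains all but at most
$$\left(\frac{r(r-1)}{r+1}\,\delta+C(r\delta)^{3/2}\right)|G|$$
edges of $G$, where $C$ is an absolute constant. For each $r\ge2$ the
coefficient $\frac{r(r-1)}{r+1}$ cannot be decreased and the exponent $3/2$
cannot be increased.
\end{theo}

Thus, for $r\ge2$, the largest $\delta$ that forces all but a proportion
$\epsilon$ of the edges into $\lceil x\rceil$ vertices is asymptotic to
$\frac{r+1}{r(r-1)}\epsilon$ as $\epsilon\to0$. The argument of \cite{Ke}
needs $\delta$ to be of order $\epsilon^2/r^2$.

Both results rest on an inverse theorem for shadows. It compares a family with
the clique that has the same average codegree.

\begin{theo} \label{shadow}
There is an absolute constant $C$ with the following property. Suppose
$x\ge k\ge2$ and $F$ is a $k$-graph with $\binom{x}{k}$ edges. Put
$y=k|F|/|\partial F|+k-1$ and $R=|F|/\binom{y}{k}$. Then:

\noindent (1) There is a set $S$ of at least $k$ vertices with
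$|F[S]|^2\ge R^{-C}|F|\binom{|S|}{k}$.

\noindent (2) If $0<\alpha\le1$ and $F'\subset F$ has $|F'|\ge\alpha|F|$, then
some set of $\lceil x\rceil$ vertices contains at least $R^{-C/\alpha}|F'|$
edges of $F'$.
\end{theo}

Statement (1) implies that $|F\triangle\binom{S}{k}|\le(R^C-1)|F|$. If
$|\partial F|\le(1+\delta)\binom{x}{k-1}$ then $R\le(1+\delta)^k$, so the
distance to a clique is $O(k\delta)|F|$ whenever $\delta\le1/k$. This extends
the linear bound of \cite{KL} from $\delta<10^{-9}/x$ to the whole range in
which such a bound has content. Applying (2) greedily, we see that all but a
proportion $\alpha$ of the edges can be covered by
$\lceil R^{C/\alpha}\log(1/\alpha)\rceil$ sets of $\lceil x\rceil$ vertices.
We also obtain stability for larger cliques.

\begin{coro} \label{larger}
Suppose $x\ge t>r\ge1$, $0\le\delta<1$ and $G$ is an $r$-graph with
$\binom{x}{r}$ edges and $K^r_t(G)\ge(1-\delta)\binom{x}{t}$. Then some set of
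$\lceil x\rceil$ vertices contains at least $(1-\delta)^{Cr/(t-r)}|G|$ edges,
where $C$ is an absolute constant.
\end{coro}

Our starting point is the entropy proof of Theorem \ref{lov} by Chao and Yu
\cite{CY}, which exposes a random edge one vertex at a time and mixes an
exposed vertex with an unexposed one. Entropy was used to prove linear
stability by Ellis, Friedgut, Kindler and Yehudayoff \cite{EFKY}, for the
Loomis-Whitney inequality and with constants polynomial in the dimension.
Austin \cite{Au} obtained approximate product structure by conditioning on
some of the coordinates. We condition instead on the result of resampling the
whole edge, by a variant of the systematic scan Gibbs sampler that also swaps
vertices, as in the Fisher-Yates shuffle.

Section 2 records some estimates. In section 3 we attach vectors to the
subsets of a random edge and show that they are close together. These are used
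in section 4 to prove Theorems \ref{shadow} and \ref{main} and Corollary
\ref{larger}. The bound in Theorem \ref{sharp} is proved in section 5, the
extremal constructions are in section 6, and we end with some remarks.

\medskip

\nib{Notation.} We write $[n]=\{1,\dots,n\}$, and $F[S]$ for the family of
edges of $F$ inside $S$. Logarithms are natural and $\log_+=\max\{\log,0\}$.
The constants in $O(\cdot)$ are absolute unless marked with a subscript. For a
sequence $X=(X_1,\dots,X_k)$ and $I\subset[k]$ we let $X_I$ be the set
$\{X_j:j\in I\}$. The norm $\|\cdot\|$ is the Euclidean norm on vectors indexed
by the vertices.

\section{Technical estimates}

We will often apply Theorem \ref{lov} in the following form.

\begin{lemma} \label{scale}
Suppose $x\ge z\ge j\ge1$ and $H$ is a $j$-graph with
$|H|=\binom{z}{j}=a\binom{x}{j}$. Then
$$K^j_{j+1}(H)\le\binom{z}{j+1}\le a^{1+1/j}\binom{x}{j+1}
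\qquad\mbox{and}\qquad j|H|\le a^{1/j}(x-j+1)|\partial H|.$$
\end{lemma}

\nib{Proof.} The smallest factor in $a=\prod_{i<j}\frac{z-i}{x-i}$ is the last.
So $z-j+1\le a^{1/j}(x-j+1)$, and hence also $z-j\le a^{1/j}(x-j)$. Now apply
Theorem \ref{lov}. \qed

\medskip

Write $\phi(t)=t-1-\log t$ for $t>0$. We have
$\phi(t)\ge(t-1)^2/(2\max\{1,t\})$, and
$t^{-2}-1-2(1-t)=(t-1)^2(2t+1)/t^2$. From these it is easy to check that
\begin{equation} \label{phi}
\log_+\frac1{2t},\qquad \frac{(\one_{t\ge1/2}-t)^2}{t^2},\qquad
\frac{\one_{t\ge1/2}}{t^2}-1-2(1-t)
\qquad\mbox{are all at most } O(\phi(t)).
\end{equation}

We use the standard properties of entropy $H$ and mutual information $I$
(see \cite{CT}), including the following two. If $Z$ and $Z'$ are independent
given $X$ then $I(X;Z,Z')\le I(X;Z)+I(X;Z')$. Also, if $q_W$ is any probability
distribution that depends only on $W$, then
\begin{equation} \label{var}
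I(X;S\mid W)\le\E\log\frac{\P(S\mid X,W)}{q_W(S)}.
\end{equation}

\section{The links of a random edge}

In this section $F$, $y$ and $R$ are as in Theorem \ref{shadow}. Put
$d=y-k+1\ge1$ and $D=\log R$. A {\em random edge} is a sequence
$X=(X_1,\dots,X_k)$ chosen uniformly from the $k!|F|$ orderings of edges
of $F$. For $B\in\partial F$ let $N(B)=\{v:B\cup\{v\}\in F\}$ and
$\deg B=|N(B)|$. The set $X_{[k-1]}$ takes the value $B$ with probability
$\deg B/(k|F|)$. So for $B=X_{[k-1]}$ we have
\begin{equation} \label{harm}
\E\frac{d}{\deg B}=1,\qquad\mbox{and hence}\qquad\E\log\frac{\deg B}{d}\ge0.
\end{equation}

Suppose $0\le i<k$ and $T$ is an $i$-set contained in some edge. Let $p_T$ be
the distribution of $X_k$ given $X_{[i]}=T$; by symmetry it is also that of
$X_j$ for any $j>i$. Define
$$u_T(v)=\begin{cases}1&\mbox{if }v\in T,\\
\sqrt{(y-i)p_T(v)}&\mbox{if }v\notin T,\end{cases}
\qquad\qquad S_T=\{v:u_T(v)\ge1/2\}.$$
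Then $\|u_T\|^2=y$. If $F$ is complete then every $u_T$ is the indicator vector
of its vertex set. To measure the failure of this in general we set
$$\Delta_i=H(X_{i+1}\mid X_1,\dots,X_i)-\log(y-i),\qquad
\lambda_i=(y-i)\Delta_i.$$
The chain rule gives $\sum_{i=0}^{k-1}\Delta_i=D$.

\begin{lemma} \label{vectors}
Suppose $0\le i<k$, $T=X_{[i]}$, $B=X_{[k-1]}$ and $U=u_T(X_k)$. Then
$\Delta_i\ge0$ and:

\noindent (1) $\E\log_+(1/(2U))=O(\Delta_i)$.

\noindent (2) $\E\|u_T-\one_{S_T}\|^2=O(\lambda_i)$ and
$\E|S_T|\le y+O(\lambda_i)$.

\noindent (3) $\E\|u_T-u_B\|^2\le\lambda_i$.
\end{lemma}

\nib{Proof.} Write $P=p_T(X_k)$. Given $X_1,\dots,X_{k-1}$, the vertex $X_k$ is
uniform on $N(B)$, so $\E[P\deg B]=\E\,p_T(N(B))$. By symmetry
$(k-1-i)\E P=\E\,p_T(B\sm T)$. Since $N(B)$ and $B$ are disjoint,
$$\E[P\deg B]+(k-1-i)\E P\le1.$$
By Cauchy-Schwarz and (\ref{harm}) we have
$d(\E\sqrt P)^2\le\E[P\deg B]$, and also $(\E\sqrt P)^2\le\E P$. Therefore
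$(y-i)(\E\sqrt P)^2\le1$, that is, $\E U\le1$. It follows that
$$\Delta_i/2=-\E\log U=\E\phi(U)+(1-\E U)$$
is a sum of two non-negative terms. Thus $\Delta_i\ge0$, and (1) follows
from (\ref{phi}).

For any function $f$ with $f(0)=0$ we have
$\E\sum_{v\notin T}f(u_T(v))=(y-i)\E[f(U)/U^2]$. We take
$f(t)=(\one_{t\ge1/2}-t)^2$ and then $f(t)=\one_{t\ge1/2}-t^2$. The two sums
are $\|u_T-\one_{S_T}\|^2$ and $|S_T|-y$, so (\ref{phi}) gives (2).

Finally, $u_B$ equals $1$ on $B$, equals $\sqrt{d/\deg B}$ on $N(B)$, and
vanishes elsewhere. Using $t\ge1+\log t$ and (\ref{harm}), we obtain
$$\E\langle u_T,u_B\rangle=i+(k-1-i)\E U+d\,\E\Big[U\sqrt{\deg B/d}\Big]
\ge i+(y-i)(1-\Delta_i/2)=y-\lambda_i/2.$$
Both vectors have squared norm $y$, so (3) holds. \qed

\medskip

Next we choose a good level. Let
$$g=\sum_{i=0}^{k-1}\frac1{y-i},\qquad\lambda=\frac Dg,\qquad
\pi_i=\frac d{y-i},\qquad\mu=\sum_{i=0}^{k-1}\pi_i=dg,\qquad
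L=\lfloor2\mu/3\rfloor.$$
Then $\sum_i\pi_i\lambda_i=\mu\lambda$, so $\lambda$ is a weighted average of
the $\lambda_i$. Since $\pi_i\le1$ and $\mu\ge1+\frac d{d+1}\ge3/2$, we have
$\max\{1,\mu/3\}\le L\le k-1$. The indices $i\le k-1-L$ have total weight at
least $\mu-L\ge\mu/3$. So we can fix $m$ with
$$0\le m\le k-1-L\le k-2\qquad\mbox{and}\qquad\lambda_m\le3\lambda.$$
For a random edge $Y$ we abbreviate $u_{Y_{[m]}}$ to $u(Y)$.

\begin{lemma} \label{close}
If $Y$ is a random edge and $I$ is a proper subset of $[k]$, then
$\E\|u_{Y_I}-u(Y)\|^2=O(\lambda+\lambda_{|I|})$. If $|I|=m$ or $|I|=k-1$ then
the bound is $O(\lambda)$.
\end{lemma}

\nib{Proof.} The function $\rho(I,I')=(\E\|u_{Y_I}-u_{Y_{I'}}\|^2)^{1/2}$
satisfies the triangle inequality. By symmetry and Lemma \ref{vectors}(3),
$\rho(I,J)\le\lambda_{|I|}^{1/2}$ whenever $I\subset J$ and $|J|=k-1$. Any two
$(k-1)$-subsets of $[k]$ contain a common $m$-set, so their distance is at most
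$2\lambda_m^{1/2}$. Hence every $(k-1)$-set is within $3\lambda_m^{1/2}$ of
$[m]$, and the lemma follows. \qed

\medskip

The next lemma produces a second random edge that reveals little about the
first, but has almost the same vector.

\begin{lemma} \label{sweep}
A random edge $X$ can be coupled with a random edge $Z$ so that:

\noindent (1) $I(X;Z)\le D$.

\noindent (2) If $0\le i<j\le k$ and $T=Z_{[i]}$ then
$\E\log_+(1/(2u_T(X_j)))=O(\Delta_i)$.

\noindent (3) $\E\|u(X)-u(Z)\|^2=O(\lambda)$.
\end{lemma}

\nib{Proof.} Put $Y^0=X$. For $i=0,\dots,k-1$ let $B_i$ be the set of entries
of $Y^i$ other than entry $i+1$, and obtain $Y^{i+1}$ from $Y^i$ by one of the
following moves.
\begin{itemize}
\item With probability $\pi_i$, {\em resample} entry $i+1$: replace it by a
uniformly random member of $N(B_i)$.
\item For each $j$ with $i+1<j\le k$, with probability $1/(y-i)$, {\em swap}
entries $i+1$ and $j$.
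\end{itemize}
These probabilities add up to $1$. Let $Z=Y^k$, and note that the first $i$
entries of $Y^i$ are $Z_1,\dots,Z_i$. The {\em pattern} is the sequence
recording which move is made at each step, but not the resampled vertices. Its
terms are chosen independently of each other and of $X$. Every move preserves
the uniform distribution, so each $Y^i$ is a random edge, even when we
condition on the pattern.

The move at step $i$ is a swap with $j$ exactly when $Z_{i+1}=Y^i_j$ for some
$j>i+1$. By induction, $X,Z_1,\dots,Z_i$ therefore determine $Y^i$. Given these
data, $Z_{i+1}$ equals each of the last $k-1-i$ entries of $Y^i$ with
probability $1/(y-i)$, and each vertex of $N(B_i)$ with probability
$\pi_i/\deg B_i$. So (\ref{harm}) gives
$$H(Z_{i+1}\mid X,Z_1,\dots,Z_i)=\log(y-i)+\pi_i\,\E\log\frac{\deg B_i}d
\ge\log(y-i).$$
Summing, $H(Z\mid X)\ge\log(k!\binom yk)$. Since $H(Z)=\log(k!|F|)$, this
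proves (1).

For (2), condition on the pattern. If one of the first $i$ moves is a swap
with $j$, then $X_j\in T$ and $u_T(X_j)=1$. Otherwise $X_j=Y^i_j$, and we apply
Lemma \ref{vectors}(1) to the random edge $Y^i$.

For (3), condition on the pattern again, and suppose it has $J$ resampling
moves. Note that $J\ge1$, as $\pi_{k-1}=1$. Cut the sequence of moves into
$\lceil J/L\rceil$ blocks, each with at most $L$ resampling moves. Let $Y$ and
$Y'$ be the edges at the two ends of a block. At least $k-L>m$ entries are only
permuted during the block, so $Y_I=Y'_{I'}$ for some $m$-sets $I,I'$ determined
by the pattern. By Lemma \ref{close}, $\E\|u(Y)-u(Y')\|^2=O(\lambda)$. The
triangle inequality now bounds the conditional expectation of
$\|u(X)-u(Z)\|^2$ by $O(\lceil J/L\rceil^2\lambda)$. Finally, $J$ is a sum of
independent indicators with mean $\mu$, so
$\E J^2\le\mu^2+\mu=O(L^2)$. \qed

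\section{Stability for shadows}

We keep the notation of the previous section. Our aim is to enclose a random
edge in a set of about $y$ vertices that carries little information about it.

\begin{lemma} \label{enclose}
A random edge $X$ can be coupled with a set $S\supset X_{[k]}$ so that
$I(X;S)=O(D)$ and $\E|S|\le y+O(\lambda)$.
\end{lemma}

\nib{Proof.} Write $A=X_{[k]}$. Obtain $Z$ from $X$ by Lemma \ref{sweep}, and
obtain $Z'$ in the same way from the reversed sequence $(X_k,\dots,X_1)$, with
$Z$ and $Z'$ independent given $X$. Put $W=(Z,Z')$, so that $I(X;W)\le2D$. Let
$S_0=S_{Z_{[m]}}$. By Lemmas \ref{vectors}(2), \ref{close} and \ref{sweep}(3),
$$\E|S_0|\le y+O(\lambda),$$
and each of $u(X)$, $u(Z)$, $u(Z')$ has expected squared distance $O(\lambda)$
from $\one_{S_0}$. For any $(k-1)$-set $B\subset A$ we have
$|B\sm S_0|\le\|u_B-\one_{S_0}\|^2$. As $A$ is the union of two such sets,
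Lemma \ref{close} gives
\begin{equation} \label{stray}
\E|A\sm S_0|=O(\lambda).
\end{equation}

We cannot simply take $S=S_0\cup A$, as this might reveal too much about the
vertices of $A\sm S_0$. We will hide them in a sparse random set. Choose an
integer $h$ with $0\le h\le k/2$ and $\Delta_h\le2D/k$. Put $T=Z_{[h]}$,
$T'=Z'_{[h]}$ and $\theta=\min\{1,1/g\}$, and define
$$\sigma(v)=\begin{cases}1&\mbox{if }v\in S_0,\\
\theta\min\{1,\ 4u_T(v)^2+4u_{T'}(v)^2\}&\mbox{if }v\notin S_0.\end{cases}$$
This function depends only on $W$. Given $X$ and $W$, form $S_1$ by including
each vertex $v$ independently with probability $\sigma(v)$, and let
$S=A\cup S_1$.

First we estimate $|S|$. By Lemma \ref{close},
$$\E\sum_{v\notin S_0}u_T(v)^2\le\E\|u_T-\one_{S_0}\|^2=O(\lambda+\lambda_h),$$
and the same holds for $T'$. We have $\lambda_h\le2yD/k=2(gy/k)\lambda$. Also
$\theta gy/k\le2$: if $y\le2k$ this is because $\theta g\le1$, and if $y>2k$ it
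is because $g\le k/(y-k)\le2k/y$. So $\theta\lambda_h\le4\lambda$ and
$\E|S_1\sm S_0|=O(\lambda)$. With (\ref{stray}), this gives
$\E|S|\le y+O(\lambda)$.

Next let $q_W$ be the distribution of $S_1$ given $W$. For $s\supset A$ we have
$$q_W(s)=\P(S=s\mid X,W)\prod_{v\in A}\sigma(v),$$
so (\ref{var}) gives $I(X;S\mid W)\le\sum_j\E\log(1/\sigma(X_j))$. For every
vertex $v$,
$$\log\frac1{\sigma(v)}\le\one_{v\notin S_0}\log\frac1\theta
+2\min\left\{\log_+\frac1{2u_T(v)},\ \log_+\frac1{2u_{T'}(v)}\right\}.$$
If $j>h$ we apply Lemma \ref{sweep}(2) to $X_j$ and $T$. If $j\le h$ then $X_j$
has position $k+1-j>h$ in the reversed sequence, and we apply it to $X_j$ and
$T'$. Since $\log(1/\theta)\le g$, we deduce from (\ref{stray}) that
$$I(X;S\mid W)=O(g\lambda)+O(k\Delta_h)=O(D).$$
Therefore $I(X;S)\le I(X;W)+I(X;S\mid W)=O(D)$. \qed

\medskip

\nib{Proof of Theorem \ref{shadow}.} Take $X$ and $S$ from Lemma \ref{enclose}.
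Given $S$, there are at most $k!|F[S]|$ possibilities for $X$, so
\begin{equation} \label{cover}
\E\log\frac{|F|}{|F[S]|}\le I(X;S)=O(D).
\end{equation}
The function $\log\binom tk$ is concave for $t>k-1$ and has derivative $g$ at
$t=y$. Hence
$\E\log\binom{|S|}k\le\log\binom yk+O(g\lambda)\le\log|F|+O(D)$. With
(\ref{cover}) this gives
\begin{equation} \label{dense}
\E\log\frac{\binom{|S|}k}{|F[S]|}=O(D).
\end{equation}
Adding (\ref{cover}) and (\ref{dense}), we find an outcome $S$ that
satisfies (1).

For (2), let $\mathcal E$ be the event $X_{[k]}\in F'$, which has probability
at least $\alpha$. It is determined by $X$, so
$I(X;S)\ge I(X;S\mid\one_{\mathcal E})$. Thus the mutual information of $X$ and
$S$ under the measure conditioned on $\mathcal E$ is $O(D/\alpha)$. Under this
measure $X$ is a random edge of $F'$, so as in (\ref{cover}) we have
$\E[\log(|F'|/|F'[S]|)\mid\mathcal E]=O(D/\alpha)$. The random variable in
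(\ref{dense}) is non-negative, so its conditional expectation is also
$O(D/\alpha)$. Therefore some $S$ satisfies
$$\frac{|F'[S]|}{|F'|}\cdot\frac{|F[S]|}{\binom{|S|}k}\ge R^{-C/\alpha}.$$
If $|S|\le\lceil x\rceil$ we enlarge $S$. Otherwise we take a random
$\lceil x\rceil$-subset of $S$. It contains any given edge of $F'[S]$ with
probability $\binom{\lceil x\rceil}k/\binom{|S|}k\ge|F[S]|/\binom{|S|}k$, which
suffices. \qed

\medskip

\nib{Proof of Theorem \ref{main}.} Each factor $\frac{x-i}{y-i}$ of $R$ is at
most $\frac{x-r}{y-r}=(1-\delta)^{-1}$. So only the bound $R^{-C}|G|$ needs
proof. Let $k=r+1$ and let $F$ be the non-empty $k$-graph of copies of
$K^r_{r+1}$ in $G$. By Theorem \ref{lov} we can decrease $\delta$ until
$$|F|=(1-\delta)\binom xk=\frac{y-r}k\,|G|.$$
If $y<r+1$ then $|G|/R=\binom yr\le r+1$, and any $\lceil x\rceil$-set that
contains an edge of $F$ will do. So suppose $y\ge r+1$. As $t/(t+1)^2$ is
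decreasing for $t\ge1$, we have
$$1-\delta=\frac{y-r}{x-r}\ge\left(\frac{y-r+1}{x-r+1}\right)^2\ge R^{-2}.$$
Since $\partial F\subset G$, the number $y'=k|F|/|\partial F|+r$ is at least
$y$. Therefore $|F|/\binom{y'}k\le|F|/\binom yk=R$. Theorem \ref{shadow}(2)
with $\alpha=1$ gives a set of at most $\lceil x\rceil$ vertices, which we
enlarge to an $\lceil x\rceil$-set $S$, such that
$|F[S]|\ge R^{-C}|F|\ge R^{-C-2}\binom xk$. Lemma \ref{scale} applied to $G[S]$
now shows that $|G[S]|\ge R^{-C-2}|G|$. \qed

\medskip

\nib{Proof of Corollary \ref{larger}.} For $r\le j\le t$ let $F_j$ be the
$j$-graph of copies of $K^r_j$ in $G$, and write
$|F_j|=\binom{x_j}j=a_j^j\binom xj$. For $j<t$ we have
$|F_{j+1}|=K^j_{j+1}(F_j)>0$, so $x_j\ge j+1$, and we define $\delta_j$ by
$|F_{j+1}|=(1-\delta_j)\binom{x_j}{j+1}$. Lemma \ref{scale} gives
$1=a_r\ge\dots\ge a_t\ge(1-\delta)^{1/t}$ and
$1-\delta_j\ge(a_{j+1}/a_j)^{j+1}$. Hence
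$$\prod_{j=r}^{t-1}(1-\delta_j)^{1/(j+1)}\ge(1-\delta)^{1/t}.$$
As $\sum_{j=r}^{t-1}\frac1{j(j+1)}=\frac{t-r}{rt}$, some $j$ has
$(1-\delta_j)^j\ge(1-\delta)^{r/(t-r)}$. Theorem \ref{main} applied to $F_j$
gives an $\lceil x\rceil$-set $S$ with
$|F_j[S]|\ge(1-\delta)^{Cr/(t-r)}a_j^j\binom xj$. If $|G[S]|=b^r|G|$ then
repeated use of Lemma \ref{scale} gives $|F_j[S]|\le b^j\binom xj$. So
$b^r\ge(1-\delta)^{Cr/(t-r)+r/t}$, as required. \qed

\section{The sharp constant}

Throughout this section $r\ge2$ and $c=\frac{r(r-1)}{r+1}$, so that
$r/3\le c\le r$. Theorem \ref{main} places us near a clique, and we must count
the copies of $K^r_{r+1}$ destroyed by its missing edges. The next lemma gives
a gain when no vertex lies in too many of them.

\begin{lemma} \label{upper}
Suppose $n\ge2r$ and $M$ is an $r$-graph on $n$ vertices with $\beta\binom nr$
edges and maximum degree $t\binom{n-1}{r-1}$. Let $\beta^+$ be the proportion
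of $(r+1)$-sets that contain an edge of $M$. Then
$$\beta^+\ge\frac{r+1}r\,\beta+\frac\beta c\left(1-t-6\sqrt\beta-\frac rn\right).$$
\end{lemma}

\nib{Proof.} Since $\frac{r+1}r+\frac1c=\frac{r+1}{r-1}\le1+\frac4r$, we may
assume that $r(\beta^+-\beta)\le4\beta$. Let $t_v\binom{n-1}{r-1}$ be the degree
of $v$, and put $a_v=\max\{t_v-\beta,0\}$. The mean of the $t_v$ is $\beta$.

Consider the proportion of the $(r+1)$-sets through $v$ that contain an edge
of $M$. It is at least $t_v$, and it is at least the density of $M$ among the
$r$-sets avoiding $v$. As $\beta$ is a weighted average of these two numbers,
the proportion is at least $\beta+a_v$. Averaging over $v$ gives
\begin{equation} \label{l1}
\frac rn\sum_va_v\le r(\beta^+-\beta)\le4\beta.
\end{equation}

Let $f$ be the indicator function of $M$, and give the $r$-sets the uniform
probability measure. Let $Q$ be the normalised adjacency operator of the Johnson
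graph, in which $r$-sets are adjacent if they share $r-1$ vertices. Its
eigenvalues are
$$1-\frac{i(n+1-i)}{r(n-r)}\le1-\frac ir\qquad(0\le i\le r).$$
The eigenspace for $i=0$ consists of the constants, and that for $i=1$ of the
functions $e\mapsto\sum_{v\in e}b_v$ with $\sum_vb_v=0$ (see \cite[Section
9.1]{BCN}). Let $\omega\le\beta$ be the squared norm of the projection of $f$
on the latter space. Then
\begin{equation} \label{spec}
\langle f,Qf\rangle\le\beta^2+(1-1/r)\omega+(1-2/r)(\beta-\beta^2-\omega).
\end{equation}

The function $e\mapsto\sum_{v\in e}b_v$ has squared norm
$\frac{r(n-r)}{n(n-1)}\sum_vb_v^2$, and its inner product with $f$ is
$\frac rn\sum_vb_vt_v$. It follows that
$\omega=\frac{n-1}{n-r}\cdot\frac rn\sum_v(t_v-\beta)^2$. So, for a uniformly
random $r$-set $e$,
$$\omega-\frac{r\beta}n\le\frac rn\sum_v(t_v-\beta)t_v\le\frac rn\sum_va_vt_v
=\E\Big[f(e)\sum_{v\in e}a_v\Big].$$
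The largest term of $\sum_{v\in e}a_v$ is at most $t$. The square of the sum of
the others is at most $\sum a_va_{v'}$, taken over ordered pairs of distinct
vertices of $e$, and this has expectation at most $(\frac rn\sum_va_v)^2$. By
Cauchy-Schwarz and (\ref{l1}),
\begin{equation} \label{level1}
\omega\le t\beta+4\beta^{3/2}+r\beta/n.
\end{equation}

Now let $J$ be the number of edges of $M$ in a uniformly random $(r+1)$-set.
Then $\E J=(r+1)\beta$ and $\E J(J-1)=(r+1)r\langle f,Qf\rangle$. As $J$ is an
integer we have $(J-r)(J-r+1)\ge0$, and so
$$r(r-1)\one_{J>0}\ge(2r-2)J-J(J-1).$$
Taking expectations and using (\ref{spec}), we obtain
$c\beta^+\ge(r-1)\beta+\beta-2\beta^2-\omega$. The lemma follows from
(\ref{level1}). \qed

\medskip

\nib{Proof of the bound in Theorem \ref{sharp}.} The case $r=1$ is trivial, and
the case $\delta=0$ is covered by Theorem \ref{main}. So suppose $r\ge2$ and
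$\eta=r\delta>0$. By taking $C$ large, we may assume that $\eta$ is smaller
than any given absolute constant. Let $n=\lceil x\rceil$, let $S$ be an $n$-set
containing the greatest number of edges, and write
$|G[S]|=(1-\epsilon)|G|$. Theorem \ref{main} gives $\epsilon=O(\eta)$. We refer
to copies of $K^r_{r+1}$ in $G$ as cliques, and define $\kappa$ by
$$K^r_{r+1}(G[S])=\left(1-\frac{r+1}r\,\epsilon-\frac\kappa c\right)\binom x{r+1}.$$
We will use the following consequences of Bernoulli's inequality, valid for
$0\le a\le1$:
\begin{equation} \label{bern}
(1-a)^{1+1/r}\le1-\frac{r+1}r\,a+\frac{a^2}r,\qquad
\frac{r+1}r\,a^{1/(r-1)}\le\frac{r+1}r-\frac{1-a}c.
\end{equation}
The first of these and Lemma \ref{scale} show that $\kappa\ge-\epsilon^2$.

We start with the cliques not contained in $S$. As in \cite{KL}, we order the
vertices outside $S$ and classify these cliques by their last such vertex. For
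$v\notin S$ let $E_v\subset G$ consist of the sets $A\sm\{v\}$, where $A$ is a
clique whose last vertex outside $S$ is $v$. The sets $B\cup\{v\}$ with
$v\notin S$ and $B\in\partial E_v$ are distinct edges of $G\sm G[S]$. Therefore
$$\sum_v|\partial E_v|\le\epsilon|G|\qquad\mbox{and}\qquad
|E_v|+|\partial E_v|\le|G|.$$
The second inequality and Theorem \ref{lov} give $|E_v|\le\binom{x-1}r$. Define
$w\in[0,1]$ by $\max_v|E_v|=w^{r/(r-1)}\binom{x-1}r$, with $w=0$ if there are
no vertices outside $S$. By Lemma \ref{scale} we have
$r|E_v|\le w^{1/(r-1)}(x-r)|\partial E_v|$, so
\begin{equation} \label{out}
\sum_v|E_v|\le\frac{r+1}r\,w^{1/(r-1)}\epsilon\binom x{r+1}.
\end{equation}
Comparing (\ref{out}) with the largest term of the sum, we get
$w\le\epsilon x/r$. Adding (\ref{out}) to the number of cliques in $S$ and
using (\ref{bern}), we get
$$c\delta\ge\kappa+(1-w)\epsilon.$$
So it suffices to prove that $\kappa\ge w\epsilon-O(\eta^{3/2})$. This is clear
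if $w\le\sqrt\eta$. We may therefore suppose that $w>\sqrt\eta$, and then
$$r/n\le r/x\le\epsilon/w=O(\sqrt\eta).$$

Let $M=\binom Sr\sm G$, with parameters $\beta$, $t$, $\beta^+$ as in Lemma
\ref{upper}. Put $q=\binom nr/\binom xr$. Then $q(1-\beta)=1-\epsilon$ and
$1-r/n\le1/q\le1$, so
$$\epsilon\le\beta\le\epsilon+r/n=O(\sqrt\eta).$$
Let $v_0$ be a vertex of $S$ with the least degree in $G[S]$, namely
$(1-t)\binom{n-1}{r-1}$.

We claim that $w\le1-t+O(\sqrt\eta)$. Fix $v\notin S$, and let $H$ consist of
the $(r-1)$-subsets of $S$ that form an edge with $v$. At most
$(1-t)\binom{n-1}{r-1}$ of them avoid $v_0$, since otherwise exchanging $v_0$
for $v$ would increase $|G[S]|$. At most $\binom{n-1}{r-2}$ of them contain
$v_0$. Thus $|H|\le w'\binom{x-1}{r-1}$ with $w'=1-t+O(\sqrt\eta)$, and we may
assume that $w'\le1$. Each member of $E_v$ is either a copy of $K^{r-1}_r$ in
$H$ or an edge of $G\sm G[S]$. By Lemma \ref{scale},
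$$|E_v|\le\big((w')^{r/(r-1)}+O(\eta)\big)\binom{x-1}r.$$
Hence $w\le w'+O(\eta^{(r-1)/r})$, which proves the claim. It now remains to
show that
\begin{equation} \label{goal}
\kappa\ge(1-t)\epsilon-O(\eta^{3/2}).
\end{equation}

First suppose that $\beta\le5\epsilon$ or $t<1/2$. Put $\xi=(n-x)/(x-r)$. As
$q\ge(n/x)^r\ge1+r(n-x)/x$, we have
$$r\xi\le\frac{(q-1)x}{x-r}=\frac{(\beta-\epsilon)x}{(1-\beta)(x-r)}
=\beta-\epsilon+O(\beta\sqrt\eta).$$
The number of cliques in $S$, divided by $\binom x{r+1}$, is
$$(1-\beta^+)q(1+\xi)\le(1-\epsilon)\big(1+\xi-(\beta^+-\beta)\big).$$
By Lemma \ref{upper}, the last factor is at most
$1-\frac\epsilon r-\frac\beta c(1-t-O(\sqrt\beta+\sqrt\eta))$. Multiplying out,
and using $\epsilon\le\beta$ and $\epsilon=O(\eta)$, we find that
$$\kappa\ge\beta\big(1-t-O(\sqrt\beta+\sqrt\eta)\big).$$
If $\beta\le5\epsilon$ this gives (\ref{goal}) directly. If $\beta>5\epsilon$
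and $t<1/2$ it gives $\kappa\ge\beta/4\ge\epsilon$, so again (\ref{goal})
holds.

Finally, suppose that $\beta>5\epsilon$ and $t\ge1/2$. Then
$r/x\ge\beta-\epsilon>4\epsilon$. Write the degree of $v_0$ in $G[S]$ as
$w_0\binom{x-1}{r-1}=\ell|G|$. We have
$1-t\le w_0\le\frac{n-1}{n-r}(1-t)\le2/3$ and $\ell=w_0r/x\le1/24$. By Lemma
\ref{scale}, at most $(1-\epsilon-\ell)^{1+1/r}\binom x{r+1}$ cliques in $S$
avoid $v_0$, and at most
$$w_0^{r/(r-1)}\binom{x-1}r=\frac{r+1}r\,\ell\,w_0^{1/(r-1)}\binom x{r+1}$$
contain it. So (\ref{bern}) gives
$$\kappa\ge\ell(1-w_0)-(\epsilon+\ell)^2\ge\ell/4-2\epsilon^2
\ge(1-t)\epsilon-2\epsilon^2.$$
This proves (\ref{goal}) in all cases. \qed

\section{Constructions}

Fix $r\ge2$. To see that Theorem \ref{main} is optimal up to the value of $C$,
take integers $y>r$ and $R\ge2$, and let $G$ be the disjoint union of $R$
copies of $K^r_y$. Then $K^r_{r+1}(G)=\frac{y-r}{r+1}|G|$, so these are the
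values of $y$ and $R$ in the theorem. A set of $s$ vertices contains at most
$\frac sy\binom yr$ edges, and $x\le R^{1/r}y$. So the proportion of edges in
any $\lceil x\rceil$-set is at most $R^{-1/2}+1/(3R)\le R^{-1/6}$.

Now we complete the proof of Theorem \ref{sharp}. Let $a>0$ be a small rational
number and let $N\to\infty$ with $aN$ an integer. In a set of $N$ vertices
choose disjoint sets $V_1$ and $V_2$ of size $aN$. Let $G$ consist of the
$r$-sets that do not meet both $V_1$ and $V_2$. Its cliques are the
$(r+1)$-sets with the same property. The proportion of $j$-sets with this
property tends to
$$P_j=2(1-a)^j-(1-2a)^j=1-j(j-1)a^2+j(j-1)(j-2)a^3+O_j(a^4).$$
If $|G|=\binom xr$ and $K^r_{r+1}(G)=(1-\delta)\binom x{r+1}$, then
\begin{eqnarray*}
\delta&\to&1-P_{r+1}P_r^{-1-1/r}=(r+1)a^2\big(1-(2r-2)a\big)+O_r(a^4),\\
1-x/N&\to&s:=1-P_r^{1/r}=(r-1)a^2\big(1-(r-2)a\big)+O_r(a^4).
\end{eqnarray*}
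Any $\lceil x\rceil$-set omits $(s+o(1))N$ vertices, each of degree at least
$\binom{(1-a)N-1}{r-1}$. So the proportion $\epsilon$ of edges that it fails to
contain satisfies
$$\epsilon\ge rs(1-a)^{r-1}-O_r(s^2)-o(1)
=r(r-1)a^2\big(1-(2r-3)a\big)-O_r(a^4)-o(1).$$
It follows that $\epsilon-\frac{r(r-1)}{r+1}\delta\ge r(r-1)a^3-O_r(a^4)-o(1)$.
For small $a$ and large $N$ this is at least a positive multiple of
$\delta^{3/2}$, the multiple depending only on $r$. \qed

\section{Concluding remarks}

We have made no attempt to optimise the exponent $C$ in Theorems \ref{main}
and \ref{shadow}, and we do not know its best value. The optimality in Theorem
\ref{sharp} refers to bounds that hold for all $x$. When $\delta$ is much
smaller than $1/x$, the local stability theorem of \cite{KL} gives finer
information, which our results do not replace.

The second construction in section 6 shows that the term of order
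$\delta^{3/2}$ in Theorem \ref{sharp} cannot be removed. It is possible that no
such term is needed when the problem is stated for shadows. If
$|F|=\binom xk$ and $|\partial F|\le(1+\delta)\binom x{k-1}$, must some set of
$\lceil x\rceil$ vertices contain all but at most $k\delta|F|$ edges? Theorem
\ref{shadow} gives this up to an absolute constant factor.

\end{document}
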